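\documentclass[aps,twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\nsum}[1]{\langle #1\rangle}
\newcommand{\ma}[1]{\mathcal{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Exact closure of the order parameter hierarchy
in noisy globally coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean field of an infinite population of globally coupled noisy maps
is shown to obey exact finite-dimensional equations. On the attractor,
three variables suffice at strong coupling for any bounded Lipschitz map
and any noise, and finitely many suffice at every coupling if the noise
is Gaussian. For strongly coupled analytic maps, $n$ corrected moments
obey a smooth closed map, transients included, whenever an explicit
Wronskian has no zero. This yields a proof of collective chaos for
logistic maps with skewed noise.
\end{abstract}

\maketitle

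Units that interact through their average are used to model Josephson
arrays, chemical oscillators and cell suspensions. Often only the average
can be measured, and one wants a closed law for a few macroscopic
variables. Exact laws are known for special models, such as sinusoidally
coupled phase oscillators \cite{oa}. For noisy chaotic maps, De Monte,
d'Ovidio, Chat\'e and Mosekilde \cite{dm} obtained approximate laws by
truncating a hierarchy of moments near maximal coupling. Each further
order adds variables and resolves finer folds of the attractor. They
expected the collective chaos to fit nevertheless in a finite-dimensional
space, and numerical Lyapunov spectra support this view
\cite{dm2,numerics}. Rigorous work on the infinite-size limit has mostly
concerned stationary states, synchronization and finite-size corrections
\cite{rigorous}. H\'enon-like macroscopic dynamics has been found
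numerically in a related model \cite{wormell}.

In this Letter we replace the truncation by exact reductions. The first
holds on the attractor for very general maps and noises and, for Gaussian
noise, needs neither strong coupling nor weak noise. The second is smooth
and constructive. It starts from the expansion of Ref.~\cite{dm} and
removes the error by correcting the order parameters, without adding new
ones. We give a criterion for its existence, prove a converse, and deduce
that the population can have a strange attractor.

The population evolves according to
\begin{equation}
x_j\mapsto(1-K)f(x_j)+K\nsum{f(x)}+\xi_j(t),
\end{equation}
where the $\xi_j(t)$ are independent and identically distributed, with
zero mean, variance $\sigma^2$ and moments $m_q$. We work throughout in
the infinite-size limit and set $\ve=1-K$. Let $\mu$ be the distribution
of $y=f(x)$, let $X$ be its mean, and let $u=y-X$. After the update the
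units sit at $X+\ve u+\xi$, with $\xi$ independent of $u$. Thus $X$ is
the mean field, and the nonlinear Perron-Frobenius equation reads
\begin{equation}\label{eq:T}
\mu\mapsto T\mu=\text{law of }f(X+\ve u+\xi).
\end{equation}
An orbit is \emph{complete} if it is defined for all $t\in\mathbb Z$, and
the \emph{attractor} is the set of states on complete orbits. The letter
$C$ denotes constants that may change from line to line.

Suppose first that $|f|\le B$. This includes the excitable map of
Ref.~\cite{dm}. It also covers logistic maps with bounded noise on any
bounded forward-invariant set, since $f$ can be flattened outside the
region visited. As order parameters we take running averages of the mean
field,
\begin{equation}
Y_i(t)=\sum_{j\ge0}\beta_i^{\,j}X_{t-j},\qquad i=1,\dots,n.
\end{equation}

\medskip\noindent{\bf (I)} {\it Assume one of the following:
{\rm(a)} $f$ has Lipschitz constant $L\ge1$, $0\le\ve L<1$, and the noise
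is arbitrary; {\rm(b)} $f$ is measurable, the noise is Gaussian with
$\sigma>0$, and $0\le K\le1$. Then there are $n$ and $\lambda\in(0,1)$
such that, for almost every $\beta\in(0,\lambda)^n$, the vector $Y(t)$
determines $\mu_t$ continuously on complete orbits. There is a continuous
$\Phi:\mathbb R^n\to\mathbb R$ for which these orbits obey exactly
\begin{equation}\label{eq:filter}
Y_i\mapsto\beta_iY_i+\Phi(Y),\qquad X_{t+1}=\Phi(Y(t)).
\end{equation}
Along any orbit, $X_{t+1}-\Phi(Y(t))\to0$. In case {\rm(a)} one can take
$n=3$ as soon as $1-K\le1/\lceil3L^3\rceil$. In case {\rm(b)}, $n$
depends only on $B/\sigma$.}
\medskip

We begin the proof with a squeezing property, of the kind used to bound
attractor dimensions of dissipative equations \cite{robinson}. Write
$\Delta$ for the difference between two states and a prime for the next
iterate. We claim that there are a bounded pseudometric $d$ with
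$|\Delta X|\le Cd$, an integer $\ell$ and a number $\lambda<1$ such that
any set of states of diameter at most $s$ splits into $\ell$ parts whose
images have diameter at most $\lambda s$.

In case (a), let $\rho$ be the quadratic Wasserstein distance between the
two laws of $u$, and put $d^2=(\Delta X)^2+\ve^2\rho^2$. Couple the two
variables $u$ optimally and use the same $\xi$. Since $\Delta u$ and
$\Delta u'$ have zero mean,
\begin{equation}\label{eq:sq}
(\Delta X')^2+\rho'^2\le\nsum{(\Delta y')^2}
\le L^2\nsum{(\Delta X+\ve\Delta u)^2}=L^2d^2 .
\end{equation}
Hence $X'$ ranges over an interval of length at most $Ls$, and
$\rho'\le Ls$. Cutting this interval into $\ell$ equal parts proves the
claim with $\lambda=L(\ve^2+\ell^{-2})^{1/2}$, which is less than one for
large $\ell$. If $\ell=\lceil3L^3\rceil$ and $\ve\le1/\ell$, we may take
$\lambda=\sqrt2L/\ell$. Then
\begin{equation}\label{eq:gamma}
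\gamma:=\ln\ell/\ln(1/\lambda)
\end{equation}
is less than $3/2$, because $\ell>2\sqrt2L^3$.

In case (b), let $d$ be the total variation norm. The density of $x$ is
$\int g(x-KX-\ve y)\,d\mu(y)$, where the Gaussian $g$ satisfies
$\|g^{(q)}\|_{L^1}\le\sqrt{q!}\,\sigma^{-q}$. Changing $X$ in the
argument of $g$ costs at most $K|\Delta X|/\sigma$. Expanding the
remaining difference in $y$, and using $K+\ve=1$, gives
\begin{equation}
d'\le\sum_{q\ge1}\frac{|\Delta\nsum{y^q}|}{\sigma^q\sqrt{q!}} .
\end{equation}
The $q$th term is at most $c_qd$, where $c_q=(B/\sigma)^q/\sqrt{q!}$ is
summable. Choose $Q$ with $\sum_{q>Q}c_q\le1/4$, and cut the range of
each of the first $Q$ moments into $\lceil4\sum_qc_q\rceil$ equal parts.
The claim follows with $\lambda=1/2$.

Let $\ma H$ be the set of histories $h=(X_0,X_{-1},\dots)$ of complete
orbits, with the distance $\sup_j\lambda^j|\Delta X_{-j}|$. Applying the
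claim at times $-k,\dots,-1$ sorts the orbits into $\ell^k$ classes.
Within a class, $|\Delta X_{-j}|\le C\lambda^{k-j}$ for all $j\ge0$, so
the class has diameter at most $C\lambda^k$. The upper box dimension of
$\ma H$ is therefore at most $\gamma$.

The history also determines the state. If two orbits have the same mean
field, then in case (a) Eq.~(\ref{eq:sq}) gives $\rho'\le\ve L\rho$. In
case (b) both are driven by the same Markov kernel. Its Gaussians have
centers within $2B$ of each other, so it contracts $d$ by a fixed factor.
Starting from the remote past, the two states coincide. The laws on
$[-B,B]$ form a weakly compact set on which $T$ is continuous. Hence the
backward orbits form a compact set, $\ma H$ is compact, and $\mu_0$
depends continuously on $h$.

It remains to show that $Y$ determines $h$. Embedding theorems
\cite{embed}, including those for linear filters \cite{gho}, require a
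generic observable, whereas ours is prescribed. We use analyticity
instead, an idea due to Sontag in the setting of parameter identification
\cite{sontag}. For two distinct histories,
$\psi(b)=\sum_jb^j\Delta X_{-j}$ is analytic in $|b|<1$ and not
identically zero. Call $\beta$ bad if, for some such pair,
$\psi(\beta_i)=0$ for all $i$. Each of these zeros has a finite order
$k_i$. It therefore lies in a closed interval $I_i\subset(0,\lambda)$
with rational ends on which $|\psi^{(k_i)}|\ge1/c$, for some integer $c$.

Fix one of the countably many choices of $(k_i,I_i,c)$. Consider the
pairs for which these lower bounds hold and each $\psi^{(k_i-1)}$
vanishes somewhere in $I_i$. That zero is unique by monotonicity. When
the pair is changed, the zero moves by at most $c$ times the largest
change of $\psi^{(k_i-1)}$ on $I_i$. Since $\max I_i<\lambda$, this
change is at most $C$ times the distance between the pairs. The bad set
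is thus covered by countably many Lipschitz images of subsets of
$\ma H\times\ma H$, and has Hausdorff dimension at most $2\gamma$. It has
zero measure for $n>2\gamma$, and in particular for $n=3$ when
$\gamma<3/2$.

For any other $\beta$, the map $h\mapsto Y$ is continuous and one-to-one
on a compact set, so its inverse is continuous. The next mean field is
then a continuous function of $Y$, which we extend to $\mathbb R^n$ by
Tietze's theorem. Finally, every limit of time shifts of an arbitrary
orbit is a complete orbit, and the averages $Y_i$ forget their initial
values. This gives $X_{t+1}-\Phi(Y(t))\to0$ and completes the proof
of (I).

The function $\Phi$ is only known to be continuous, and the proof gives
no formula for it. We now construct smooth equations directly from the
moments $M_q=\nsum{u^q}$. The order parameters of Ref.~\cite{dm} are
$\Omega_q=\sum_j\binom qj\ve^jM_jm_{q-j}$, so for $K<1$ the two sets are
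equivalent order by order. Define
\begin{equation}
F_k(X)=\nsum{f(X+\xi)^k},\quad
W_n=\det\big[F_k^{(q)}\big]_{k,q=1}^n .
\end{equation}
At $K=1$ the mean field obeys $X\mapsto F_1(X)$. Let $J$ be a finite
union of bounded open intervals with $F_1(\bar J)\subset J$. We now
assume that $f$ is holomorphic, with $|f|\le B$, at all points $X+\xi$
where $X$ is complex and within $2\delta$ of $J$, and $\xi$ is in the
support of the noise. Polynomials with bounded noise qualify, as does the
excitable map of Ref.~\cite{dm} with any noise.

With $w_q=\ve^qM_q$, the exact hierarchy is
\begin{eqnarray}
N_k&=&F_k(X)+\sum_{q\ge2}w_q\,F_k^{(q)}(X)/q!\,,\label{eq:hier}\\
X'&=&N_1,\qquad M_k'=\sum_{j=0}^k\binom kjN_j(-N_1)^{k-j},\nonumber
\end{eqnarray}
where $N_k=\nsum{y'^k}$. We write it as $T(X,M)=\Theta(X,w)$, with
$\Theta$ independent of $\ve$, and use the norms
\[
\|M\|=\sup_{q\ge2}|M_q|(6B)^{-q},\qquad
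\|w\|_*=\sum_{q\ge2}|w_q|\delta^{-q}.
\]
If $X$ is within $\delta$ of $J$ and $\|w\|_*<1$, Cauchy's estimate gives
$|N_k|\le2B^k$. Hence $|M_k'|\le2(3B)^k$ and $\|M'\|\le1/2$. So $\Theta$
is bounded and holomorphic there, and each of its derivatives is bounded
for $X\in\bar J$ and $\|w\|_*\le1/2$.

Let $\ma D=\{X\in J,\ \|M\|<1\}$, which contains every population with
$X\in J$ and $|u|\le2B$. Choose an open set
$J_1\supset F_1(\bar J)$ with $\bar J_1\subset J$, and let
$\ma D_1=\{X\in J_1,\ \|M\|<3/4\}$. On $\ma D$ we have
$\|w\|_*=O(\ve^2)$, so for small $\ve$ the map $T$ sends $\ma D$ into a
compact subset of $\ma D_1$. Split a state as $z=(p,v)$, with
$p=Pz=(X,M_2,\dots,M_n)$ and $v=(M_q)_{q>n}$.

\medskip\noindent{\bf (II)} {\it Suppose that $W_n$ has no zero on
$\bar J$, and fix $r\ge1$. For all small $\ve>0$ there are $C^r$ maps
$\pi:\ma D_1\to\mathbb R^n$ and $G(p)=\pi(T(p,0))$ such that
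\begin{equation}\label{eq:semi}
\pi\circ T=G\circ\pi\quad\text{on }\ma D_1 .
\end{equation}
In the $C^r$ norm, $\pi_1=X+O(\ve^{n+1})$ and
$\pi_q=M_q+O(\ve^{n+1-q})$ for $2\le q\le n$. Two states with the same
$\pi$ are within $C(C\ve^{n+1})^t$ of each other after $t$ steps. The map
$\pi$ puts the complete orbits of the population in $\ma D$ in one-to-one
correspondence with those of $G$.}

\medskip\noindent{\bf (III)} {\it If $W_n$ takes both signs on an
interval of $J_1$, there is $\kappa>0$ such that, for all small $\ve>0$,
no $C^1$ map $\pi$ with $\|D\pi-P\|\le\kappa$ on $\ma D_1$ satisfies
Eq.~(\ref{eq:semi}), whatever $G$.}
\medskip

The level sets of $\pi$ will be the leaves of a strong stable foliation,
built by a graph transform \cite{hps}. Such foliations have been used for
model reduction near equilibria \cite{szalai}. Here the construction must
be global, and it must pass through the folds of the chaotic map $F_1$.
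The Wronskian condition makes this possible.

Put $\Lambda={\rm diag}(1,\ve^2,\dots,\ve^n)$. Since $M_q$ enters $T$
only through $\ve^qM_q$,
\begin{equation}\label{eq:DT}
DT=\begin{pmatrix}\theta_{11}\Lambda&\ve^{n+1}\theta_{12}\\
\theta_{21}\Lambda&\ve^{n+1}\theta_{22}\end{pmatrix},
\end{equation}
where the $\theta_{ij}$ are bounded in $C^r(\ma D)$ uniformly in $\ve$.
The change from raw to central moments is triangular with unit diagonal.
Eq.~(\ref{eq:hier}) therefore gives
\begin{equation}\label{eq:det}
\det\theta_{11}=\frac{W_n(X)}{1!\,2!\cdots n!}+O(\ve^2),
\end{equation}
with no error term at $M=0$. Under the hypothesis of (II),
$\theta_{11}^{-1}$ is uniformly bounded.

Consider a field of planes $E(z)=\{\delta p=A(z)\,\delta v\}$, and write
$A'=A\circ T$. It is invariant, in the sense that
$DT\,E(z)\subset E(Tz)$, if and only if
\begin{equation}\label{eq:inv}
(\theta_{11}-A'\theta_{21})\Lambda A=\ve^{n+1}(A'\theta_{22}-\theta_{12}).
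\end{equation}
We solve this by iterating, from $A_0=0$,
\begin{equation}\label{eq:iter}
A_{k+1}=\ve^{n+1}\Lambda^{-1}(\theta_{11}-A_k'\theta_{21})^{-1}
(A_k'\theta_{22}-\theta_{12}).
\end{equation}
Composition with $T$ is a linear operator on $C^r(\ma D)$ whose norm is
bounded uniformly in $\ve$. Also $\|\ve^{n+1}\Lambda^{-1}\|\le\ve$. On a
fixed small ball of $C^r(\ma D)$, the right-hand side of
Eq.~(\ref{eq:iter}) thus has size and Lipschitz constant at most $C\ve$.
The iteration converges to a solution $A$, with
\begin{equation}\label{eq:Abound}
\|\Lambda A\|_{C^r}\le C\ve^{n+1},\quad
\|A-A_k\|_{C^r}\le(C\ve)^{k+1}.
\end{equation}

This field is integrable. Indeed, Eq.~(\ref{eq:DT}) shows by induction
that $D(PT^k)=Q_k\,(I,-A_k)$, where $Q_0=I$ and
$Q_{k+1}=(Q_k\circ T)(\theta_{11}-A_k'\theta_{21})\Lambda$ is invertible.
The planes of $A_k$ are therefore tangent to the level sets of the
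submersion $PT^k$. Consequently the bilinear form
\[
(v_1,v_2)\mapsto DA_k\,[(A_kv_1,v_1)]\,v_2
\]
is symmetric, and this property passes to the $C^1$ limit $A$. By
Frobenius' theorem in Banach spaces \cite{dieudonne}, $E$ is tangent to a
foliation. Since $A=O(\ve)$, the leaf through a point of $\ma D_1$ is a
graph over the whole ball $\|v\|<1$ and stays in $\ma D$.

Let $(\pi(z),0)$ be the point where the leaf through $z=(p,v)$ meets
$v=0$. Explicitly, $\pi(z)=p(0)$, where
\begin{equation}\label{eq:ode}
\frac{dp}{d\tau}=A\big(p(\tau),\tau v\big)\,v,\qquad p(1)=p .
\end{equation}
This equation and Eq.~(\ref{eq:Abound}) give the stated regularity and
bounds for $\pi$. The curve $(p(\tau),\tau v)$ is tangent to $E$. So is
its image under $T$, which lies in $\ma D_1$, and $\pi$ is constant along
that image. Comparing its two ends gives $\pi(Tz)=\pi(T(\pi(z),0))$,
which is Eq.~(\ref{eq:semi}). For a vector in $E$,
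\[
\delta v'=(\theta_{21}\Lambda A+\ve^{n+1}\theta_{22})\,\delta v,
\]
so its length is multiplied by at most $C\ve^{n+1}$. Two states with the
same $\pi$ are joined by two of the curves (\ref{eq:ode}), and the
contraction estimate follows.

By this estimate, applied from the remote past, two complete orbits with
the same image under $\pi$ coincide. Conversely, let $p_t$ be a complete
orbit of $G$ and put $z_t=T(p_{t-1},0)$. Both $z_t$ and $Tz_{t-1}$ lie
above $p_t$. Hence $T^kz_{t-k}$ converges as $k\to\infty$, and the limits
form a complete orbit above $p_t$. This orbit consists of moments of true
distributions. Indeed, for prescribed $X$ the map $M\mapsto M'$ has
Lipschitz constant $O(\ve^2)$, and it preserves the closed set of moment
sequences of centered laws on $[-2B,2B]$. Starting it at $M=0$ in the
remote past reproduces the orbit. This proves (II).

To prove (III), suppose that such maps $\pi$ exist with $\kappa\to0$. The
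kernel of $D\pi$ is an invariant field of planes with $A=O(\kappa)$, so
Eq.~(\ref{eq:inv}) holds. By Eq.~(\ref{eq:det}),
$\det(\theta_{11}-A'\theta_{21})$ changes sign along a fixed compact
segment of states $(X,0)$. At one of its zeros, take a unit left null
vector $e$. Eq.~(\ref{eq:inv}) then shows that the covector $(e,-eA')$
annihilates all of $DT$. Since $\ve\ne0$, it annihilates
$\partial\Theta/\partial X$ and every $\partial\Theta/\partial w_q$ at
$(X,0)$. Now let $\kappa\to0$ along a subsequence on which $X$ and $e$
converge. By Eq.~(\ref{eq:hier}), a nontrivial linear combination of
$F_1,\dots,F_n$ has all its derivatives equal to zero at the limit point.
Being analytic, it is constant on the interval. Then $W_n$ vanishes there
identically, a contradiction.

For the logistic map $f(x)=1-ax^2$ everything is explicit. One has
$F_1=1-a\sigma^2-aX^2$, and
\begin{eqnarray}
V&:=&F_2-F_1^2=a^2(4\sigma^2X^2+4m_3X+m_4-\sigma^4),\nonumber\\
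W_2&=&8a^3(m_3-2X^3).
\end{eqnarray}
An exact two-variable closure thus exists whenever the single point
$(m_3/2)^{1/3}$ avoids $\bar J$. It may lie beyond the range of the mean
field, or in a gap between chaotic bands. The first step of
Eq.~(\ref{eq:iter}) amounts to solving
$F_k'''/6=c_1F_k'+c_2F_k''/2$ for $k=1,2$, and gives
\begin{eqnarray}
\pi_1&=&X+\ve^3\frac{XM_3}{m_3-2X^3}+O(\ve^4),\nonumber\\
\pi_2&=&M_2-\ve\frac{2X^2M_3}{m_3-2X^3}+O(\ve^2).
\end{eqnarray}
Each further step gains a factor $C\ve$ with the same two variables. For
symmetric noise, such as the uniform noise of Ref.~\cite{dm}, $W_2$
changes sign at the fold $X=0$. By (III), no small smooth correction of
$(X,M_2)$ closes the hierarchy on a domain that contains the fold. The
three-variable law (\ref{eq:filter}) still applies there.

Because the reduction is exact, theorems on planar maps carry over to the
population. Let $\xi=\sigma\zeta$, where $\zeta$ is bounded, with zero
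mean, unit variance and skewness $S$. Let $\alpha_*\approx1.544$ be the
real root of $\alpha^3-2\alpha^2+2\alpha-2$.

\medskip\noindent{\bf (IV)} {\it Suppose that $a>\alpha_*$ and
$|S|(a-\alpha_*)^{3/2}>2\alpha_*^3$. For every $K<1$ close enough to one,
there is a set of noise intensities $\sigma$ of positive Lebesgue measure
for which the following holds. The attractor of the logistic population
in $\ma D$ is conjugate, through $\pi$, to the attractor of a planar
diffeomorphism that has a Sinai-Ruelle-Bowen (SRB) measure with a positive
Lyapunov exponent. The attractor of the population has Hausdorff
dimension greater than one.}
\medskip

The hypothesis is met by every skewed bounded noise once $a$ is large
enough. We use the theorem of Wang and Young \cite{wy} in the following
special case. Let $H_\sigma(X,\eta)$ be a smooth family of maps from a
rectangle $I\times[-\eta_0,\eta_0]$ into the interior of $I$. Suppose
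that $H_\sigma(\cdot,0)$ is a quadratic family that crosses transversally
a parameter at which the critical point lands on a repelling fixed point,
and that $\partial_\eta H\ne0$ at the critical point. Then any family of
embeddings of the rectangle into itself that is close enough to
$(H_\sigma,0)$, in the $C^3$ norm in $(X,\eta,\sigma)$, has an SRB measure
with a positive exponent for a set of $\sigma$ of positive measure.

The scaling $X=(1-a\sigma^2)x$ turns $F_1$ into $1-\alpha x^2$, with
$\alpha=a(1-a\sigma^2)$. Let $\sigma_*>0$ correspond to $\alpha_*$; note
that $d\alpha/d\sigma\ne0$ there. At $\alpha_*$ the critical orbit is
$0\mapsto1\mapsto-x_+\mapsto x_+$, where $x_+$ is the positive fixed
point, and $x_+$ repels since $2\alpha_*(\alpha_*-1)>1$. The crossing is
transversal because $1-\alpha+x_+(\alpha)$ has negative derivative. The
hypothesis of (IV) says that $|m_3|>2(\alpha_*/a)^3$ at $\sigma_*$. Take
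for $J$ a symmetric interval slightly larger than
$[-\alpha_*/a,\alpha_*/a]$. For $\sigma$ near $\sigma_*$ we then have
$F_1(\bar J)\subset J$ and $W_2\ne0$ on $\bar J$. We apply (II) with
$n=2$ and $r=3$. Its estimates hold jointly in $\sigma$, which can be
carried through Eq.~(\ref{eq:iter}) as an extra argument left unchanged
by $T$.

In the variable $\eta=\ve^2p_2$, the map $G$ is a restriction of
\begin{equation}
\hat G(X,\eta)=(\pi_1,\ve^2\pi_2)\big(\Theta(X,\eta,0,\dots)\big),
\end{equation}
which is defined on $\bar J\times[-\eta_0,\eta_0]$ for a small $\eta_0$
independent of $\ve$. The two maps have the same complete orbits, because
$\pi_2$ is bounded by $(6B)^2$. As $\ve\to0$, the map
$\pi(\Theta(X,\eta,0,\dots))$ tends in $C^3$ to
\[
P\Theta=\big(F_1(X)-a\eta,\ V(X)+O(\eta)\big).
\]
On $\eta=0$ this limit has nonzero Jacobian, since $W_2\ne0$. It is also
one-to-one there: $F_1$ identifies only $X$ and $-X$, and
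$V(X)-V(-X)=8a^2m_3X$. It is therefore an embedding of the rectangle if
$\eta_0$ is small, and so is every $C^1$-close map. Thus, for small
$\ve>0$, $\hat G$ embeds the rectangle into itself, with Jacobian of
exact order $\ve^2$, and it tends in $C^3$ to $(F_1-a\eta,0)$. The
theorem of Wang and Young applies.

Since $G$ is one-to-one, (II) shows that $\pi$ is a continuous bijection
between the two compact attractors, and hence a conjugacy. An ergodic SRB
measure has exponents $\chi_1>0>\chi_2$, with
$\chi_1+\chi_2=2\ln\ve+O(1)$. Its entropy is $\chi_1$, so its dimension
is $1+\chi_1/|\chi_2|>1$ \cite{dimension}. The Lipschitz map $\pi$ cannot
increase Hausdorff dimension, and (IV) follows. All remaining directions
lie in $E$ and contract by a factor $O(\ve^3)$, so the collective motion
has exactly one positive exponent.

In summary, the macroscopic dynamics of noisy globally coupled maps obeys
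exact finite-dimensional equations. At strong coupling, three running
averages of the measured mean field determine the whole distribution on
the attractor, although no finite truncation of the moments resolves all
its folds. With Gaussian noise, finitely many do so at every coupling.
Where the Wronskian $W_n$ does not vanish, the expansion of
Ref.~\cite{dm} is the first step of a convergent scheme with a fixed
number of variables. For skewed noise this turns the folded attractor
with a single positive exponent, previously observed in simulations, into
a theorem.

Several questions remain. We have not estimated the coupling threshold in
(II) and (IV), and (III) leaves open the zeros of $W_n$ at which the sign
does not change. For logistic maps with symmetric noise we obtain only a
continuous closure, and we do not know whether a smooth one exists on the
attractor alone. It would also be useful to learn how long a finite
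population follows the reduced equations.

\end{document}
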